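# Optimal ε-Kernels for Quantiles and for Stochastic Points

Claude

*Autonomous unpublished manuscript*

## Abstract

An ε-kernel preserves the largest projection of a point set in every direction, and needs $\Theta(\varepsilon^{-(d-1)/2})$ points in the worst case. We determine the cost of preserving all quantiles. Every weighted point set in the unit ball of $\mathbb R^d$ has a reweighted subset of size $\varepsilon^{-(d+1)/2-o(1)}$ in which no quantile, in any direction, moves by more than $\varepsilon$. This exponent is optimal, whereas the standard grid has exponent $d$.

We then settle the size of kernels for the distribution of the width of stochastic points in the existential model, a problem posed by Huang, Li, Phillips and Wang. For length error $\varepsilon$ and probability error $\tau\ge\varepsilon^{(d+1)^2/(4d)}$, the optimal size is
$$\varepsilon^{-(d-1)/2}\,\tau^{-4d/(d+1)^2}$$
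up to a factor $\varepsilon^{-o(1)}$. The lower bounds hold for arbitrary data structures. The upper bounds combine partial coloring with a new lower bound for ordered point–hyperplane incidences.

## 1 Introduction

**Kernels.** The width of a set $P\subset\mathbb R^d$ in direction $u$ is $\omega(P,u)=\max_{p\in P}\langle u,p\rangle-\min_{p\in P}\langle u,p\rangle$, with $\omega(\emptyset,u)=0$. Agarwal, Har-Peled and Varadarajan [2] showed that $O(\varepsilon^{-(d-1)/2})$ points of $P$ preserve all widths up to a factor $1-\varepsilon$.

**Stochastic points.** In the existential model, each point $v$ of a set $\mathcal P$ appears independently with its own probability $p_v$. Huang, Li, Phillips and Wang [11] introduced kernels that preserve the distribution of the width. They achieved size $\tilde O(\varepsilon^{-(d-1)}\tau^{-2})$ and asked whether this can be improved.

**Quantiles.** The probability that a halfspace contains no realized point depends only on a weighted count of the points in it. The underlying question is therefore deterministic: how many weighted points reproduce all halfspace counts, if the boundary may move by $\varepsilon$? Sampling does not answer it. When the boundary runs through an empty slab, the count has to be exactly right.

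### 1.1 Problem Formulations

The dimension $d\ge2$ is fixed. We regard a weighted point set as a finitely supported measure $\mu$, with total mass $\|\mu\|$, and write $\mu(u,b)=\mu\{p:\langle u,p\rangle\ge b\}$.

**Definition 1.** Let $\mu$ be supported in the unit ball. A measure $\nu$ with $\|\nu\|=\|\mu\|$ is an *$(\varepsilon,\tau,\delta)$-approximation* of $\mu$ if, for all unit vectors $u$ and all $b$,
$$(1-\tau)\,\mu(u,b+\varepsilon)-\delta\ \le\ \nu(u,b)\ \le\ (1+\tau)\,\mu(u,b-\varepsilon)+\delta .$$
If $\tau=\delta=0$, we call $\nu$ an *$\varepsilon$-count-kernel*.

Thus a count-kernel moves every directional quantile by at most $\varepsilon$. Equivalently, it is within $\varepsilon$ of $\mu$ in the max-sliced $\infty$-Wasserstein distance.

**Definition 2** ([11]). A stochastic set $\mathcal S$ is an *$(\varepsilon,\tau)$-quant-kernel* of $\mathcal P$ if, for all $u$ and all $\ell\ge0$,
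$$\Pr[\omega(\mathcal P,u)\le(1-\varepsilon)\ell]-\tau\ \le\ \Pr[\omega(\mathcal S,u)\le \ell]\ \le\ \Pr[\omega(\mathcal P,u)\le(1+\varepsilon)\ell]+\tau .$$

### 1.2 Our Results

Put
$$s=\frac{d+1}{2},\qquad \Phi(\varepsilon,\tau)=\varepsilon^{-(d-1)/2}\min\{\tau^{-4d/(d+1)^2},\ 1/\varepsilon\},\qquad\Phi(\varepsilon,0)=\varepsilon^{-s}.$$
Below, $\eta>0$ and $A>0$ are arbitrary constants on which the implied constants may depend. The notation $\tilde\Omega$ hides powers of $\log(1/\varepsilon)$.

**Theorem 1.** *Every weighted point set $\mu$ in the unit ball has an $\varepsilon$-count-kernel supported on $O(\varepsilon^{-(d+1)/2-\eta})$ of its points. For $0<\tau\le1/2$, it has an $(\varepsilon,\tau,\varepsilon^A\|\mu\|)$-approximation supported on $O(\varepsilon^{-\eta}\Phi(\varepsilon,\tau))$ of its points.*

**Theorem 2.** *In the existential model, every $\mathcal P$ has an $(\varepsilon,\tau)$-quant-kernel of size*
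$$O\Big(\varepsilon^{-\eta}\,\Phi(\varepsilon,\tau)+\big(\tau^{-1}\log\tau^{-1}\big)^{2d/(d+1)}\Big).$$
*The kernel consists of points of $\mathcal P$, appearing independently with new probabilities.*

**Theorem 3.** *Let $\varepsilon$ and $\tau$ be smaller than a suitable constant. Any data structure that answers the queries of Definition 2 with the stated accuracy needs $\tilde\Omega(\Phi(\varepsilon,\tau))$ bits in the worst case. A quant-kernel of independent points needs $\tilde\Omega(\Phi(\varepsilon,\tau))$ points, wherever they are placed. The same two bounds hold for Definition 1 with $\delta\le\varepsilon^{2d}\|\mu\|$, including the case $\tau=0$.*

So the exponents in Theorem 1 are optimal. Theorem 2 is optimal whenever $\tau\ge\varepsilon^{(d+1)^2/(4d)}$, because its first term then dominates. This range includes $\tau=\varepsilon$, where the exponents of $1/\varepsilon$ compare as follows.

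| | $d=2$ | $d=3$ | general $d$ |
|---|---|---|---|
| Bound of [11] | $3$ | $4$ | $d+1$ |
| Optimal | $25/18$ | $7/4$ | $\frac{d-1}2+\frac{4d}{(d+1)^2}$ |

**Techniques.** We show that the halfspaces, viewed as vectors indexed by the points, lie close to a subspace of dimension about $\varepsilon^{-s}$. The distance of each halfspace from this subspace is much smaller than the mass just beside its boundary, so partial coloring can repeatedly discard a quarter of the points.

An obstruction to such a subspace would be a well-spread family of point–hyperplane pairs with few near-incidences. Section 2 shows that no such family exists. Since the weights may vary exponentially, that section must find incidences that respect a given order on the points.

### 1.3 Other Related Work

Kernels for distributions of the width go back to Löffler and Phillips [12], and related coresets appear in [10]. Kernels that tolerate a bounded number of outliers were constructed in [3]. Section 4 reuses two ideas from [11]: Poissonization, and a core of large Tukey depth.

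Halfspace counting with an $\varepsilon$-margin was studied by Chazelle, Liu and Magen [5] and by da Fonseca and Mount [7]. The latter use $O(\varepsilon^{-d})$ space, and we know of no earlier bound with a smaller exponent for exact counts. With no margin and additive error $\tau\|\mu\|$, the optimal size is $\Theta(\tau^{-2d/(d+1)})$ [4, 14].

Incidence geometry cannot be avoided here. Suppose each point $p_i$ lies on a line whose distance from all the other points exceeds $4\varepsilon$. A count-kernel made of input points must keep every $p_i$. So the planar case of Theorem 1 implies the theorem of Cohen, Pohoata and Zakharov [6] that there are at most $\varepsilon^{-3/2-o(1)}$ such points. That theorem was proved for Heilbronn's triangle problem, and Pohoata [17] showed it is sharp.

Section 2 follows the strategy of [6]: boxes of all shapes, a Lipschitz function recording their masses, an initial estimate, and the high–low method of Roth [19] and of Guth, Solomon and Wang [8]. We need an ordered, weighted statement in every dimension, and we prove it in full.

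The lower bound combines the spectral view of Alexander's discrepancy bound [4] with rational points of bounded height. Such points were used for hyperplane discrepancy in [1]. Discrepancy was used for space lower bounds in [21].

## 2 An Incidence Theorem

In Sections 2 and 3, a point is $p=(x,z)$ with $x\in[0,1)^{d-1}$. A hyperplane is the graph of $H(x)=\langle a,x\rangle+b$ with $a\in[0,1)^{d-1}$. The numbers $|z|$ and $|b|$ are bounded by a constant. Put $t(p,H)=z-H(x)$. An *instance* is a finite set $P$ of such points together with a finite set $\mathcal H$ of such hyperplanes.

Fix an integer $m$ and a large integer base $B$. Let $x_i$ denote $x$ with its coordinates truncated after $i$ digits, and define $a_j$ and $b_k$ likewise. A *shape* is a pair $\zeta=(i,j)$ of nonnegative integers, and its *level* is $|\zeta|=i+j$. A *box* of shape $(i,j)$ is the set of pairs $(p,H)$ with a given value of
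$$\big(x_i,\ a_j,\ \lfloor B^{i+j}H(x_i)\rfloor\big).$$
Its *column* is the set of points with that value of $x_i$.

For $i'\ge i$ we have $H(x_{i'})-H(x_i)=\langle a_j,x_{i'}-x_i\rangle+O(B^{-i-j})$. This gives two facts.

* **(B1)** If $i'\ge i$ and $j'\ge j$, a box of shape $(i',j')$ meets $O(1)$ boxes of shape $(i,j)$.
* **(B2)** A box of shape $(i,j)$ meets $O(B^{dq})$ boxes of shape $(i+q,j)$, and $O(B^{dq})$ boxes of shape $(i,j+q)$.

Each point carries an integer *class* $c(p)$. The *row* of a pair $(p,H)$ is the set of pairs $(p',H)$ with $c(p')=c(p)$.

**Theorem 4.** *Let $0<\eta<1$. Let $m$ be large in terms of $d$ and $\eta$, let $C\ge1$, and let $B$ be large in terms of all of these. Put $M=B^{(s+\eta)m}$. Take*

* *an instance with $|P|,|\mathcal H|\le B^C$ and $|z|,|b|\le C$;*
* *an interval $I\subset[-CB^{-m},CB^{-m}]$ of length at least $B^{-m}$;*
* *a level $k\le m$, and a probability measure $\sigma$ on the pairs with $|t|\le CB^{-k}$ that gives every box of level $k$ mass at most $1/M$.*

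*Then some pair $(p,H)$ of positive mass satisfies*
$$\big|\{p'\in P: c(p')\ge c(p),\ t(p',H)\in I\}\big|^2\ \ge\ B\cdot\frac{\sigma(\text{row of }(p,H))}{\sigma(p,H)} .$$

We use two lemmas, both proved in Appendix A. For a function $G$ of two variables, put
$$\begin{aligned}
A_q(\zeta)&=\tfrac12\big(G(\zeta+qe_1)+G(\zeta+qe_2)\big)-G(\zeta),\\
\Delta_q(\zeta)&=G(\zeta+qe_1)+G(\zeta+qe_2)-G(\zeta)-G(\zeta+qe_1+qe_2).
\end{aligned}$$

**Lemma 5.** *Let $0<\eta<1$, $\kappa=\eta/10$ and $L,K\ge1$, and let $m$ be sufficiently large. Suppose $G:\mathbb Z_{\ge0}^2\to\mathbb R$ changes by at most $L$ between adjacent points, $G(0)\le1$, and $G(\zeta)=\eta|\zeta|$ for $|\zeta|\ge m$. Then there are $\zeta$ and an integer $T\in[K,m/K]$ with*
$$G(\zeta)\le\eta m/2,\qquad\Delta_T(\zeta)\le\kappa T/4,\qquad A_q(\zeta)\ge\kappa q-\kappa T/4\quad\text{for all }q\ge0 .$$

**Lemma 6** (high–low estimate). *Let $\nu$ and $\pi$ be finite positive measures on $[-C,C]^d$, and let $\Lambda\ge1$. Suppose every ball of radius $1/\Lambda$ has $\nu$-mass at most $M_1$ and $\pi$-mass at most $M_2$. Then*
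$$\int_{\Lambda\le|\lambda|\le2\Lambda}\Big|\iint e^{\mathrm i\lambda(z-b-\langle a,x\rangle)}\,d\nu(x,z)\,d\pi(a,b)\Big|\,d\lambda=O\Big(\Lambda^{s}\sqrt{\|\nu\|\,\|\pi\|\,M_1M_2}\Big).$$

**Proof of Theorem 4.** Write $X\lesssim Y$ for $X\le B^{o(1)}Y$ as $B\to\infty$. Put $w=CB^{-k}$ and $\delta=B^{-m}$.

*Step 1: making the masses uniform.* Consider the partitions of the pairs into singletons and into rows. For each shape of level at most $m$, consider also the partitions by box, by (box, point), and by (box, row). These are $O(1)$ partitions, each with $B^{O(1)}$ cells.

Discard the cells of negligible mass, and pigeonhole on the dyadic masses of the rest. This gives a set $\Omega$ of pairs with $\sigma(\Omega)\gtrsim1$, and for each partition a *typical mass* $y$, such that every cell meeting $\Omega$ has mass in $[y,2y]$. The number of such cells is $B^{o(1)}/y$. All but a tenth of $\Omega$, by mass, lies in cells whose intersection with $\Omega$ has mass $\gtrsim y$.

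Let $B^{-g(\zeta)}$ be the typical mass of a box of shape $\zeta$. Then $g(0)=o(1)$. By (B1) and (B2), each unit increment of $g$ lies in $[-o(1),d+o(1)]$, and $g\ge(s+\eta)m-o(1)$ at all levels from $k$ to $m$.

*Step 2: choosing a shape.* Put $\bar g=\min\{g,(s+\eta)m\}$. Define $G(\zeta)=\bar g(\zeta)-s|\zeta|$ for $|\zeta|<m$, and $G(\zeta)=\eta|\zeta|$ otherwise. At level $m$ the two formulas agree up to $o(1)$. Apply Lemma 5 with $L=2d$ and $K=100d/\eta$, obtaining $\zeta=(i,j)$ and $T$.

On the square $\zeta+[0,T]^2$ we have $G\le3\eta m/4$. This square therefore lies below level $k$, and $\bar g=g$ on it.

Put $\rho=B^{-|\zeta|}$ and $\gamma=B^{-g(\zeta)}$. Let $\alpha$ and $\beta$ be the typical masses for (box, point) and (box, row) with shape $\zeta$. Let $\gamma_{\rm row}$ and $\gamma_{\rm pair}$ be those for rows and singletons.

Call an ordered couple $((p',H'),(p'',H''))\in\Omega^2$ *linked* if its members lie in the same box of shape $\zeta$ and $c(p')\ge c(p'')$. Let $\theta$ be the image of $\sigma\times\sigma$, restricted to the linked couples, under $t(p',H'')/\rho$. Then $\|\theta\|\le2\gamma$.

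*Step 3: two initial estimates.* Let $J_1=[-C'B^{-T},C'B^{-T}]$ for a large constant $C'$, and let $J_2=[-w/\rho,w/\rho]$. We claim that
$$\theta(J_1)\gtrsim\gamma B^{-T-\kappa T/4},\qquad\theta(J_2)\gtrsim\alpha\beta/\gamma_{\rm pair}.\tag{1}$$

For $e=(p,H)\in\Omega$, define two subsets of $\Omega$:

* $U(e)$ consists of the pairs that share the boxes of $e$ of shapes $\zeta$ and $(i+T,j)$, and have class at least $c(p)$.
* $V(e)$ consists of the pairs that share the boxes of $e$ of shapes $\zeta$ and $(i,j+T)$, and have class at most $c(p)$.

By (B1), the partition by the two boxes that define $U$ has $\lesssim B^{g(i+T,j)}$ cells meeting $\Omega$. Within one cell, the elements $e$ with $\sigma(U(e))\le y$ have total mass at most $y$; to see this, take one of lowest class. Arguing in the same way for $V$, we find that at least half of $\Omega$ satisfies
$$\sigma(U(e))\gtrsim B^{-g(i+T,j)},\qquad\sigma(V(e))\gtrsim B^{-g(i,j+T)}.$$

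The three boxes of $e$ determine $x_{i+T}$ and $a_{j+T}$, and they determine $H(x_{i+T})$ up to $\rho B^{-T}$. So their intersection meets $O(B^T)$ boxes of shape $(i+T,j+T)$. We can therefore choose $\gtrsim B^{g(i+T,j+T)-T}$ elements $e$ that satisfy both bounds and have distinct triples of boxes.

The products $U(e)\times V(e)$ are disjoint and consist of linked couples. For such a couple, with $p'=(x',z')$, the values $z'$, $H'(x')$, $H(x')$ and $H''(x')$ agree up to $O(\rho B^{-T})$. Hence $\theta(J_1)\gtrsim\gamma B^{-T-\Delta_T(\zeta)}$, which gives the first bound.

For the second bound, take $(p,H)\in\Omega$. Within its box of shape $\zeta$, couple every pair of $\Omega$ having point $p$ with every pair of $\Omega$ in the row of $(p,H)$. These couples are linked and have $|t|\le w$. They have mass $\gtrsim\alpha\beta$ for $\gtrsim1/\gamma_{\rm pair}$ choices of $(p,H)$, and different choices give disjoint sets. This proves (1).

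*Step 4: the density of $\theta$ is nearly constant near $0$.* In the box with label $(x_i,a_j,l)$, use the coordinates
$$\tilde x=B^i(x-x_i),\quad\tilde a=B^j(a-a_j),\quad\tilde z=\frac{z-\langle a_j,x-x_i\rangle}{\rho}-l,\quad\tilde b=\frac{H(x_i)}{\rho}-l .$$
They are bounded on $\Omega$, and $t/\rho=\tilde z-\tilde b-\langle\tilde a,\tilde x\rangle$.

Put $Q=m-|\zeta|$ and let $0\le q\le Q$. Consider the pairs of $\Omega$ in this box whose rescaled point lies in a given ball of radius $B^{-q}$. If $|\zeta|+q\le k$, they meet $O(1)$ boxes of shape $(i+q,j)$. Otherwise they meet $O(1)$ boxes of level $k$. In both cases their mass is $\lesssim B^{-\bar g(i+q,j)}$. For a ball of hyperplanes, the corresponding bound is $B^{-\bar g(i,j+q)}$.

Halving the list of classes recursively writes the relation $c(p')\ge c(p'')$ as a disjoint union of $O(\log B)$ families of product sets. Within a family, the first factors are disjoint and so are the second factors. Apply Lemma 6 to each product set in each box, and sum by Cauchy–Schwarz. For $B^q\le\Lambda<B^{q+1}$ and $q<Q$, this gives
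$$\int_{\Lambda\le|\lambda|\le2\Lambda}|\hat\theta|\ \lesssim\ \gamma B^{s-A_q(\zeta)}\ \le\ \gamma B^{s+\kappa T/4-\kappa q}.\tag{2}$$
For $\Lambda\ge B^Q$, the mass bounds with $q=Q$ give $\gamma B^{\kappa T/4-\kappa Q}(\Lambda/B^Q)^s$ instead.

Let $J_3=I/\rho$. The intervals $J_1,J_2,J_3$ lie within $O(B^{-T})$ of $0$ and have length at least $B^{-Q}$. Take affine rescalings $\phi_1,\phi_2,\phi_3$ of a smooth nonnegative bump, each of integral 1 and of width comparable to that of its interval. Choose them so that $\phi_l=\Omega(1/|J_l|)$ on $J_l$ for $l=1,2$, and so that $\phi_3$ is supported in $J_3$. Then
$$|\hat\phi_l(\lambda)-\hat\phi_3(\lambda)|=O\big(\min\{B^{-T}|\lambda|,\ 1,\ (B^Q/|\lambda|)^{s+1}\}\big).$$
Use $|\hat\theta|\le2\gamma$ for $|\lambda|\le1$, and sum the bounds above over dyadic $\Lambda$. We obtain
$$\Big|\int\phi_l\,d\theta-\int\phi_3\,d\theta\Big|\lesssim\gamma B^{s+1-3\kappa T/4}.$$

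By (1), $\int\phi_1\,d\theta\gtrsim\gamma B^{-\kappa T/4}$. This is much larger than the error, since $\kappa T/2\ge s+2$. Therefore $\int\phi_3\,d\theta\ge\frac12\int\phi_l\,d\theta$ for both $l=1$ and $l=2$. With (1), we conclude that
$$\theta(J_3)\gtrsim\frac\delta\rho\,\gamma B^{-\kappa T/4}\qquad\text{and}\qquad\theta(J_3)\gtrsim\frac\delta w\cdot\frac{\alpha\beta}{\gamma_{\rm pair}}.\tag{3}$$

*Step 5: counting.* Let $X$ be the largest value, over $(p,H)\in\Omega$, of the cardinality in the theorem. A row and a point $p'$ determine the box of shape $\zeta$, so together they contribute at most $4\alpha\beta$ to $\theta$. Hence $\theta(J_3)\le4\alpha\beta X/\gamma_{\rm row}$.

We have $\beta\lesssim\gamma_{\rm row}$. We also have $\alpha\lesssim1/M$, because the pairs of positive mass with a given point and a given $a_j$ meet $O(1)$ boxes of shape $(k-j,j)$. With $Y=\gamma M$, the bounds (3) now give
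$$X\gtrsim\frac\delta\rho\,B^{-\kappa T/4}\,Y,\qquad X\gtrsim\frac\delta w\cdot\frac{\gamma_{\rm row}}{\gamma_{\rm pair}} .$$

By (B2), $Y\lesssim(\rho/w)^d$. Since $G(\zeta)\le\eta m/2$, we have $Y\ge(\rho/\delta)^sB^{\eta m/2}$. Multiply the two bounds on $X$ and use $s(1+1/d)\ge2$:
$$X^2\gtrsim\frac{\gamma_{\rm row}}{\gamma_{\rm pair}}\,B^{-\kappa T/4}\Big(\frac\delta\rho\Big)^2Y^{1+1/d}\ \ge\ \frac{\gamma_{\rm row}}{\gamma_{\rm pair}}\,B^{\eta m/4}.$$
As $\eta m/4\ge2$, the theorem follows. ∎

## 3 ε-Kernels for Halfspace Counts

Give the points of an instance positive weights $\mu_p$. Distances in $\mathbb R^P$ are measured in the norm $\|f\|_\mu=(\sum_p\mu_p^2f(p)^2)^{1/2}$. A *cut* for $H$ is a set $S_H\subset P$ that contains every point with $t\ge\varepsilon$ and no point with $t\le-\varepsilon$. The *tolerance* of $H$ is
$$\operatorname{tol}(H)=\min\big\{\mu\{\varepsilon<t<2\varepsilon\},\ \mu\{-2\varepsilon<t<-\varepsilon\}\big\}.$$
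Throughout this section, $\varepsilon$ is small and $|P|,|\mathcal H|\le\varepsilon^{-O(1)}$.

### 3.1 Halfspaces Lie Close to a Small Subspace

**Lemma 7.** *For each $\eta>0$ there is $\eta'>0$ with the following property. There are cuts $S_H$ and a subspace $W\subset\mathbb R^P$ of dimension $O(\varepsilon^{-s-\eta})$ such that $\operatorname{dist}(1_{S_H},W)\le\varepsilon^{\eta'}\operatorname{tol}(H)$ for every $H\in\mathcal H$.*

*Proof.* Split $\mathcal H$ into two families according to which interval attains the tolerance. It suffices to treat one family, so assume $\operatorname{tol}(H)=\mu\{t\in I\}$ for a fixed interval $I$.

Take $m\ge2(d+2)/\eta$ large enough for Theorem 4 with $\eta/2$, and put $M=B^{(s+\eta/2)m}$. Here $B$ is the least integer with $C_0B^{-m}<\varepsilon$, where $C_0=d(m+1)$. Give $p$ the class $c$ for which $2^c\le\mu_p<2^{c+1}$.

*Telescoping.* Define
$$H_k(x)=b_k+\sum_{l=1}^k\langle x_l-x_{l-1},\,a_{k+1-l}\rangle .$$
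Then $|H-H_k|\le C_0B^{-k}$ for $k\le m$. In particular, $S_H=\{z\ge H_m(x)\}$ is a cut. We have
$$1_{S_H}=1[z\ge b_0]+\sum_{k<m}f_{k,H},\qquad f_{k,H}=1[z\ge H_{k+1}(x)]-1[z\ge H_k(x)].$$
The first term takes $O(1)$ values as $H$ varies, and we put them in $W$. The vector $f_{k,H}$ vanishes unless $|t|\le C_0B^{-k}$.

Fix a box of shape $(i,j)$ and level $k$, and let $H$ range over it. On the column of the box, the terms of $H_k$ with $l>i$ depend on $H$ only through $a_j$. The remaining terms, together with $b_k$, form the constant $H_k(x_i)$. This constant is a multiple of $B^{-k-1}$, and the box determines it up to $O(B^{-k})$. So $H_k$ takes $O(B)$ forms on the column.

Similarly, $H_{k+1}$ takes $O(B^{d+1})$ forms: there are $B^{d-1}$ choices of $a_{j+1}$ and $O(B^2)$ choices of the constant. Hence the restriction of $f_{k,H}$ to the column is one of $O(B^{d+2})$ vectors.

*Selecting boxes.* Fix $k$. For a hyperplane $H$ and a class $c$, put
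$$D(H,c)=\big\lfloor\operatorname{tol}(H)^2/(4^cB)\big\rfloor+1 .$$
A *star* is the uniform measure on some $D(H,c)$ pairs $(p,H)$ with $c(p)=c$ and $|t|\le C_0B^{-k}$.

No mixture $\sigma$ of stars gives every box of level $k$ mass at most $1/M$. Indeed, in such a mixture each pair carries at most a fraction $1/D(H,c)$ of its row. Theorem 4 would then give $H$, $c$, and $X$ points of weight at least $2^c$ with $t\in I$, where
$$X^2\ge B\,D(H,c)>\operatorname{tol}(H)^2/4^c .$$
This contradicts $\operatorname{tol}(H)\ge2^cX$.

By the minimax theorem, there is a probability distribution $y$ on the boxes of level $k$ such that, for every star, a $y$-random box has expected mass greater than $1/M$. Every pair lies in $k+1$ boxes of level $k$. So every star contains a pair lying in a box with $y$-value at least $1/((k+1)M)$. *Select* all such boxes. There are at most $(k+1)M$ of them, and for each we put its $O(B^{d+2})$ vectors, extended by zero, in $W$.

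Fix $H$. Since columns are nested or disjoint, the points $p$ for which $(p,H)$ lies in a selected box form a disjoint union of columns of selected boxes. The restriction of $f_{k,H}$ to this union belongs to $W$.

Outside the union, $f_{k,H}$ is nonzero on at most $D(H,c)-1$ points of class $c$, for otherwise a star would avoid all selected boxes. The squared norm of this remainder is therefore at most
$$\sum_c4^{c+1}\min\Big\{|P|,\ \big\lfloor\operatorname{tol}(H)^2/(4^cB)\big\rfloor\Big\}=O\Big(\frac{\log B}B\Big)\operatorname{tol}(H)^2 .$$
Summing the remainders over $k$ gives the distance bound with $\eta'=1/(3m)$. Finally, $\dim W=O(MB^{d+2})=O(\varepsilon^{-s-\eta})$. ∎

### 3.2 Allowing a Relative Error

**Lemma 8.** *For $0<\tau\le1$ and constants $\eta,A>0$, there are cuts $S_H$ and a subspace $W$ of dimension $O(\varepsilon^{-\eta}\Phi(\varepsilon,\tau))$ such that*
$$\operatorname{dist}(1_{S_H},W)\le\varepsilon^{\eta'}\big(\operatorname{tol}(H)+\tau\mu(S_H)+\varepsilon^A\|\mu\|\big)$$
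*for every $H$, where $\eta'>0$ is a constant.*

*Proof.* We prove this with $O(\eta)$ in place of $\eta$, for small $\eta$. Put $h=\varepsilon^{1-2\eta}\tau^{-4d/(d+1)^2}$. If $h\ge1$, Lemma 7 suffices. Otherwise choose $r=\Theta(\varepsilon^\eta)$ with $r^{-1/2}$ an integer.

We build a tree. A node is a product $P'\times\mathcal H'$ together with a *thickness* $\rho$. It becomes an instance after an affine change of coordinates that divides $t$ by $\rho$. The root is $P\times\mathcal H$, with thickness 1. A node with $\rho\le h$ is a *thin leaf*. Any other node with $\mu(P')\le\varepsilon^{A+2d}\|\mu\|$ is a *light leaf*.

We split each remaining node, working in its own coordinates. Call $H\in\mathcal H'$ *shallow* if the points of $P'$ with $t\ge0$ have mass at most $r^{d+1}\mu(P')$. Let $F(x)$ be the minimum of $H(x)$ over the shallow $H$. Call $p\in P'$ *far* if $z>F(x)+r$, and *near* otherwise. There are three kinds of children.

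1. The product of $P'$ with the hyperplanes that are not shallow is a *heavy leaf*.

2. The product of the far points with the shallow hyperplanes is a child of thickness $\rho$. Some $O(r^{-d})$ shallow hyperplanes approximate all the shallow ones to within $r$, and each far point is above one of them. So this child has mass $O(r)\mu(P')$.

3. The pairs with $p$ near, $H$ shallow and $t\ge0$ are covered by $O(r^{-(d-1)/2})$ disjoint children of thickness $r\rho$.

To justify the third item, take two such pairs. They satisfy $H(x)\le H'(x)+r$ and $H'(x')\le H(x')+r$, so $\langle a-a',x-x'\rangle\le2r$. As in Minty's parametrization of monotone sets [16], it follows that
$$|x-x'|^2+|a-a'|^2\le|(x-a)-(x'-a')|^2+4r .$$
Hence the vectors $(x,a)$ occupy only $O(r^{-(d-1)/2})$ cells of the grid of side $\sqrt r$.

In each occupied cell, fix one pair, with hyperplane $H^0$. The same two inequalities show that every other pair in the cell has $|H-H^0|=O(r)$ over the $x$-range of the cell, and $|z-H^0(x)|=O(r)$. The corresponding child consists of the near points and shallow hyperplanes of the cell that obey these bounds. A shear, followed by dividing $x$ and $a$ by $\sqrt r$ and heights by $r$, turns it into an instance.

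Each step toward a leaf reduces either the thickness or the mass by a factor $O(r)$. So the tree has constant depth and $O((rh)^{-(d-1)/2})$ leaves. The leaves are disjoint sets of pairs, and they contain every pair with $t\ge0$. We define the cuts and the subspace leaf by leaf, extending vectors by zero.

*Thin leaves.* Apply Lemma 7 with margin $\varepsilon/\rho=O(\varepsilon^\eta)$. This uses $O((h/\varepsilon)^{s+\eta})$ dimensions. For a fixed $H$, the tolerances within the leaves sum to at most $\operatorname{tol}(H)$.

*Light leaves.* Use the cut $\{t\ge0\}$ and add nothing to $W$. The total error is at most $\varepsilon^{A+1}\|\mu\|$.

*Heavy leaves.* Use the cut $\{t\ge0\}$, and put $y=(r^{d+2}\tau)^{-2d/(d+1)}$. Add to $W$ the coordinate vectors of the at most $y$ points of weight above $\mu(P')/y$. Add also a maximal family of cuts whose pairwise symmetric differences have mass above $\mu(P')y^{-1/d}$.

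The packing lemma ([9]; see [15, Chapter 5]) states that, for a probability measure on $\mathbb R^d$, a family of halfspaces at pairwise distance above $\delta$ has $O(\delta^{-d})$ members. So we have added $O(y)$ vectors. The remaining error for any $H$ in the leaf is at most
$$\mu(P')\,y^{-(d+1)/(2d)}=r^{d+2}\tau\,\mu(P')\le r\tau\,\mu(S_H\cap P').$$

Summing over the leaves gives the distance bound. The total dimension is
$$O\Big((rh)^{-(d-1)/2}\big(y+(h/\varepsilon)^{s+\eta}\big)\Big)=\varepsilon^{-O(\eta)}\,\varepsilon^{-(d-1)/2}\,\tau^{-4d/(d+1)^2}.$$
Since $h<1$, this is $\varepsilon^{-O(\eta)}\Phi(\varepsilon,\tau)$. ∎

### 3.3 Proof of Theorem 1

We use the partial coloring theorem of Lovett and Meka [13, Theorem 4], with its approximation parameter sent to zero by compactness.

> Let $v_l\in\mathbb R^n$ and $c_l\ge0$ satisfy $\sum_le^{-c_l^2/16}\le n/16$. Then some $\chi\in[-1,1]^n$ has at least $n/2$ coordinates equal to $\pm1$ and satisfies $|\langle\chi,v_l\rangle|\le c_l\|v_l\|_2$ for all $l$.

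First merge the points in each cell of a grid of side $\varepsilon$ into one of them. This leaves $n=O(\varepsilon^{-d})$ points and costs $O(\varepsilon)$ in the margin.

Classify unit normals by their largest coordinate and its sign. This gives $2d$ affine coordinate systems of the kind used in Section 2. Every halfspace whose boundary meets the ball has the form $\{t\ge0\}$ in one of them, with $t$ comparable to the signed distance. In each system, take the $O(\varepsilon^{-d})$ hyperplanes whose coefficients lie on a grid of mesh $\varepsilon$.

Apply Lemma 7 if $\tau=0$, and Lemma 8 otherwise. Let $W$ be spanned by the resulting subspaces and the constant vector. Let $f_H\in W$ be closest to $1_{S_H}$. Put $\delta=0$ if $\tau=0$, and $\delta=\varepsilon^A\|\mu\|$ otherwise.

Suppose $n\ge32\dim W$. Apply partial coloring to the vectors $(\mu_pf(p))_p$ of two kinds. For $f$ in a basis of $W$, use threshold 0. For $f=1_{S_H}-f_H$, use threshold $O(\sqrt{\log(1/\varepsilon)})$.

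One of the two measures $\nu=(1\pm\chi)\mu$ vanishes on at least $n/4$ points. It has the same total mass as $\mu$, and
$$|\nu(S_H)-\mu(S_H)|\le\tfrac12\big(\operatorname{tol}(H)+\tau\mu(S_H)+\delta\big).$$
The slab $\{-2\varepsilon<t<-\varepsilon\}$ is disjoint from $S_H$, while the slab $\{\varepsilon<t<2\varepsilon\}$ is contained in it. Therefore
$$(1-\tau)\,\mu\{t\ge2\varepsilon\}-\delta\ \le\ \nu(S_H)\ \le\ (1+\tau)\,\mu\{t>-2\varepsilon\}+\delta .$$
It follows that $\nu$ is an $(O(\varepsilon),\tau,\delta)$-approximation of $\mu$.

After $O(\log(1/\varepsilon))$ repetitions, the support has size $O(\varepsilon^{-\eta}\Phi(\varepsilon,\tau))$. Each of the three errors grows by a factor $O(\log(1/\varepsilon))$ in total. Running the procedure with $\varepsilon$ and $\tau$ divided by this factor, and with $A$ increased, proves the theorem. ∎

## 4 ε-Kernels for Probability Distributions of Width

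We prove Theorem 2. It suffices to achieve errors $O(\varepsilon)$ and $O(\tau)$.

**Poissonization.** Lower any probability equal to 1 to $1-\tau/|\mathcal P|$. This changes the law of the realization by at most $\tau$. Following [11], give $v$ the weight $\mu_v=-\ln(1-p_v)$. A realization is then the support of a Poisson process with intensity $\mu$. Conversely, a measure $\nu$ defines independent points with probabilities $1-e^{-\nu_v}$. Put $\Lambda=\ln(1/\tau)$.

We use Matoušek's theorem [14]: every weighted point set has a reweighted subset of $O(\delta^{-2d/(d+1)})$ points, with the same total mass, that preserves the mass of every halfspace up to a fraction $\delta$ of the total. For a measure of mass $O(\Lambda)$, it gives additive error $\tau$ with $O((\Lambda/\tau)^{2d/(d+1)})$ points.

**Small total mass.** If $\|\mu\|<(d+1)\Lambda$, let $\nu$ be this approximation of $\mu$. Both processes consist of a Poisson number of independent samples, with mean $\|\mu\|$.

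With all samples but one fixed, the event that the width is at most $\ell$ says that the remaining sample lies in a certain slab, possibly empty or all of space. Replacing a $\mu$-sample by a $\nu$-sample therefore changes its probability by at most $2\tau/\|\mu\|$. Replacing the samples one at a time changes it by at most $2\tau$ on average.

**The core.** Now suppose $\|\mu\|\ge(d+1)\Lambda$. Let $P$ be the support of $\mu$, and define
$$K=\bigcap_{U\subset P,\ \mu(U)<\Lambda}\operatorname{conv}(P\setminus U).$$
By definition, every halfspace meeting $K$ has mass at least $\Lambda$. By Helly's theorem, $K$ is nonempty. Also by Helly's theorem, the points in a halfspace disjoint from $K$ are covered by $d$ of the sets $U$. Such a halfspace has mass at most $d\Lambda$.

Quant-kernels are invariant under affine maps. By John's theorem, we may assume that $K$ spans a coordinate subspace $F$, and that $E\subset K\subset dE$ for the unit ball $E$ of $F$.

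**The kernel.** The complement of $F\cap[-d,d]^d$ is a union of $2d$ open halfspaces disjoint from $K$. It thus has mass $O(\Lambda)$, and we approximate it by Matoušek's theorem.

Inside $F\cap[-d,d]^d$, merge the points in each grid cell of side $\varepsilon$, and cap each resulting weight at $\Lambda$. Capping changes the probability that a given set is empty by at most $e^{-\Lambda}=\tau$. The remaining mass is $O(\Lambda\varepsilon^{-d})$.

Apply Theorem 1 to this part, after scaling it into the unit ball. If $\tau<\varepsilon^d$, use a count-kernel. Otherwise use relative error $\tau$, with $A$ so large that the additive error is at most $\tau$. Let $\nu$ be the sum of the two approximations. It has the required size.

**Analysis.** Fix $u$, and let $w$ be the length of its projection onto $F$. A relative or additive error $O(\tau)$ in $y\ge0$ changes $e^{-y}$ by $O(\tau)$. So, for all $b$,
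$$e^{-\mu(u,\,b-O(\varepsilon)w)}-O(\tau)\ \le\ e^{-\nu(u,b)}\ \le\ e^{-\mu(u,\,b+O(\varepsilon)w)}+O(\tau).\tag{4}$$

For a realization, let $R^{\pm}=\max\{0,\max_p\langle\pm u,p\rangle\}$. The variables $R^+$ and $R^-$ depend on disjoint sets of points, so they are independent. By (4), each has the same distribution function under $\mu$ and $\nu$, up to a shift $O(\varepsilon)w$ and an error $O(\tau)$. By independence, the same is true of $R^++R^-$.

The halfspaces $\{\langle\pm u,p\rangle\ge w\}$ meet $K$. Under $\mu$, both contain a realized point except with probability $2\tau$. In that case the width equals $R^++R^-$ and is at least $2w$. By (4) with $b=0$, the width under $\nu$ also equals $R^++R^-$ except with probability $O(\tau)$.

For widths of at least $2w$, a shift by $O(\varepsilon)w$ is a relative error $O(\varepsilon)$. This proves Theorem 2. ∎

## 5 Lower Bounds

We first construct halfspaces with essentially the largest possible discrepancy whose boundaries run through empty slabs. In this section, coordinates and slopes need only be bounded.

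**Lemma 9.** *For every small $\delta>0$ there are a set $X\subset[-1,2]^d$ of $n=\Theta(\delta^{-d})$ points, an integer $N\le n^{1/(d+1)}\log^{O(1)}n$, and $N^{O(1)}$ hyperplanes with bounded coefficients, such that:*

1. *$|t(p,H)|\ge1/(2N^2)$ for every point $p$ and every hyperplane $H$;*
2. *there are $2^{\Omega(n)}$ subsets of $X$, any two of which differ by $\Omega(n^{1/2-1/(2d)})$ in their number of points above one of the hyperplanes.*

*Proof.* Call $v/q$ a *rational point* if $v\in\mathbb Z^d$ and $1\le q\le N$. By Dirichlet's theorem, every $\xi\in\mathbb R^d$ has some $q\le N$ for which $q\xi$ is within $O(N^{-1/d})$ of $\mathbb Z^d$. For a fixed $q$, and $\xi$ uniform in a box with integer corners, this event has probability $O(1/N)$. So the expected distance from $\xi$ to a rational point is
$$O\Big(\sum_{q\le N}q^{-1}N^{-1-1/d}\Big)=O(N^{-1-1/d}\log N).$$
Choose $N$ to make this at most $\delta/K^2$, where $K$ is a large constant.

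Let $X$ be a maximal $\delta$-separated set of rational points in $[-1,2]^d$. Its $2\delta$-neighborhood covers at least half of $[0,1]^d$, so $n=\Theta(\delta^{-d})$.

Choose the coefficients $(a,b)$ of $H$ uniformly in $[-1,1]^{d-1}\times[-2d,2d]$. Let $H^*$ have the nearest rational point as its coefficients. For $p\in X$, the number $t(p,H^*)$ is either 0 or at least $N^{-2}$ in absolute value. Our hyperplanes are the $H^*$, raised by $1/(2N^2)$. They satisfy the first property.

For $f\in\mathbb R^X$, define the functions of $H$
$$Uf(H)=\sum_{t(p,H)>0}f(p),\qquad U^*f(H)=\sum_{t(p,H^*)>0}f(p),$$
and measure them in $L^2$. If $\sum_pf(p)=0$, then Plancherel's theorem in $b$ and a change of variables give
$$\|Uf\|^2=\Theta(1)\int_{\|\xi\|_\infty=|\xi_d|}\frac{|\hat f(\xi)|^2}{|\xi_d|^{d+1}}\,d\xi,\qquad\hat f(\xi)=\sum_pf(p)e^{\mathrm i\langle\xi,p\rangle}.$$
Let $\Gamma$ be a large constant multiple of $1/\delta$. The cone of integration contains a cube of side $\Gamma$ on which $|\xi_d|=O(\Gamma)$. Integrate $|\hat f|^2$ against a smooth bump on this cube. Since $X$ is $\delta$-separated, the diagonal terms dominate, and the result is $\Omega(\Gamma^d)\|f\|_2^2$. Hence $\|Uf\|^2=\Omega(\delta)\|f\|_2^2$.

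The squared Hilbert–Schmidt norm of $U-U^*$ is the expected number of points separated by $H$ and $H^*$. Let $e$ be the distance between their coefficient vectors.

* The event $e\le\delta/K$ contributes $O(n\delta/K)$, since each point has $|t(p,H)|=O(\delta/K)$ with probability $O(\delta/K)$.
* If $e>\delta/K$, the separated points lie in a slab of width $O(e)$, which contains $O(n(e+\delta))=O(nKe)$ points. This event also contributes $O(n\delta/K)$.

So $\|(U-U^*)f\|^2=O(\delta/K)\|f\|_2^2$ on a subspace of codimension at most $n/4$. For large $K$, it follows that $U^*$ has at least $n/2$ singular values of size $\Omega(\sqrt\delta)$. Let $\Pi$ be the projection onto the corresponding right singular vectors.

For fixed $\chi_0$ and uniform $\chi\in\{0,1\}^X$, we have $\mathbb E\|\Pi(\chi-\chi_0)\|_2^2\ge n/8$. Talagrand's inequality [20] states that a convex 1-Lipschitz function of independent bits deviates from its median by $y$ with probability $O(e^{-\Omega(y^2)})$. Hence $\|\Pi(\chi-\chi_0)\|_2\ge\sqrt n/4$ except with probability $2^{-\Omega(n)}$. Greedy selection now gives $2^{\Omega(n)}$ vectors with pairwise $\|U^*(\chi-\chi')\|=\Omega(\sqrt{\delta n})$. This is the second property. ∎

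**Proof of Theorem 3.** We may assume $\tau\ge\varepsilon^d$, since decreasing $\tau$ further leaves $\Phi$ unchanged and only makes the problem harder. Apply Lemma 9 with
$$n=\Theta\big(\min\{c\,\tau^{-2d/(d+1)},\ \varepsilon^{-s}/\log^{C_1}(1/\varepsilon)\}\big),$$
and put $h=C_2\varepsilon N^2$. Here $c$ is small and $C_1,C_2$ are large, so that $h\le1$.

Take $\Omega(h^{-(d-1)/2})$ centers $y\in[-1,1]^{d-1}$, separated by a large multiple of $\sqrt h$. At each center, place a copy of the configuration by the map
$$(x,z)\mapsto\big(y+\sqrt h\,x,\ -|y|^2/2-\sqrt h\,\langle y,x\rangle+hz\big).$$
All the points now lie within $O(h)$ of the paraboloid $z=-|x|^2/2$. For a hyperplane $H$ of the copy at $y$, a point $(x,z)$ of any other copy satisfies
$$t=-|x-y|^2/2+O(h+\sqrt h\,|x-y|)\le-h .$$
Thus only points of its own copy lie above $H$, and no point has $|t|<C_2\varepsilon/2$.

In each copy, choose one of the subsets from Lemma 9, and give its points weight $1/n$. The mass $\mu(H^+)$ above any of our hyperplanes is at most 1. For two different choices, it differs by $\Omega(n^{-(d+1)/(2d)})>100\tau$ for some $H$. The logarithm of the number of choices is
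$$\Omega\big(nh^{-(d-1)/2}\big)=\tilde\Omega\big(\varepsilon^{-(d-1)/2}n^{2/(d+1)}\big)=\tilde\Omega(\Phi(\varepsilon,\tau)).$$
The slabs are empty, so the margin does not affect the answers. After scaling into the unit ball, this proves the bound on bits for Definition 1.

For Definition 2, give the chosen points probability $1-e^{-1/n}$. Add a point $o=(0,-C_3)$ with probability 1, where $C_3$ is a large constant. For a hyperplane $H$ with coefficients $(a,b)$, take $u=(-a,1)$ and $\ell=b+C_3$. The point $o$ is the lowest in direction $u$, and the slab around $H$ is empty. For $C_2$ large, we therefore have
$$\Pr[\omega(\mathcal P,u)\le(1\pm\varepsilon)\ell]=e^{-\mu(H^+)} .$$
These queries again distinguish all the choices, even with error $2\tau$.

Finally, consider a kernel with $n'$ points. Its answers to our $\varepsilon^{-O(1)}$ queries are determined, up to $\tau$, by two pieces of data. The first is its probabilities or weights, rounded to multiples of $\tau/n'$; weights can be capped at 3. The second is the signs of $(n'/\varepsilon)^{O(1)}$ fixed affine forms in its $dn'$ coordinates, for which there are $(n'/\varepsilon)^{O(n')}$ possibilities. So $O(n'\log(n'/\varepsilon))$ bits suffice, and the bounds on the number of points follow. ∎

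## 6 Concluding Remarks

Preserving every quantile costs a factor of about $1/\varepsilon$ more than preserving only the extremes. Preserving the distribution of the width costs a factor of about $\tau^{-4d/(d+1)^2}$.

Three questions remain open. First, our results concern size only: we claim no running times, and the compactness argument in Lemma 5 gives no explicit form for the factor $\varepsilon^{-o(1)}$. Second, for $\tau<\varepsilon^{(d+1)^2/(4d)}$, Theorem 3 does not match the second term of Theorem 2. Third, Theorem 2 does not cover the locational model of [11].

## A Missing Details in Section 2

### A.1 Proof of Lemma 5

The idea is to zoom in where a supporting slope is extremal, in the spirit of Preiss [18].

Suppose the lemma fails for arbitrarily large $m$. Interpolate the counterexamples and rescale them to $G(m\zeta)/m$. A subsequence converges uniformly on $\mathcal Q=[0,\infty)^2$ to a Lipschitz function, again called $G$. It satisfies $G(0)\le0$, and $G(\zeta)=\eta|\zeta|$ for $|\zeta|\ge1$. Here $|\cdot|$ is the $\ell_1$ norm.

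It suffices to find $\zeta\in\mathcal Q$ and $0<T<1/K$ with
$$G(\zeta)<\eta/2,\qquad\Delta_T(\zeta)\le\kappa T/8,\qquad A_q(\zeta)\ge\kappa q-\kappa T/8\quad\text{for all real }q\ge0.\tag{5}$$
Rounding $m\zeta$ and $mT$ then gives a contradiction.

**An extremal slope.** We also use the coordinates $\xi=v_1+v_2$ and $y=v_1-v_2$, and write a linear form as $\ell=\ell_\xi\xi+\ell_yy$.

Call $\zeta$ *good* if $G(\zeta)<\eta/2$ and $\inf_{q>0}A_q(\zeta)/q>\kappa$. Call $\ell$ *admissible* if $\ell_\xi>3\kappa$ and some good point $\zeta$ satisfies
$$G(\zeta+v)\ge G(\zeta)+\ell(v)-o(|v|)\qquad\text{as }v\to0\text{ in }\mathcal Q .$$
A minimizer of $G(\zeta)-\eta|\zeta|/3$ shows that $\eta\xi/3$ is admissible. The admissible forms are bounded, since $G$ is Lipschitz and $\ell_\xi>0$. In their closure $\mathcal A$, choose $\ell^*$ to maximize $\ell_\xi$ and, subject to that, $\ell_y$. Then $\ell^*_\xi>3\kappa$.

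Take admissible forms $\ell_n\to\ell^*$, with good points $\zeta_n$. Choose $R_n>0$ so that
$$G(\zeta_n+v)\ge G(\zeta_n)+\ell_n(v)-|v|/n\qquad\text{for }v\in\mathcal Q,\ |v|\le R_n.$$
Choose $r_n\to0$ with $nr_n\le R_n/2$, so small that every $\zeta\in\mathcal Q$ within $nr_n$ of $\zeta_n$ satisfies
$$G(\zeta)<\eta/2\qquad\text{and}\qquad\inf_{q\ge R_n/2}A_q(\zeta)/q>\kappa.\tag{6}$$
Put
$$E_n(v)=\big(G(\zeta_n+r_nv)-G(\zeta_n)\big)/r_n-\ell^*(v).$$
Then $E_n(v)\ge-o(1)|v|$ for $|v|\le R_n/r_n$. Along a subsequence, $E_n$ converges locally uniformly to a Lipschitz function $E\ge0$ on $\mathcal Q$ with $E(0)=0$.

**Claim.** *Let $\phi$ be smooth and compactly supported on $\mathbb R^2$, with $|\partial\phi/\partial v_1|,|\partial\phi/\partial v_2|\le\kappa$. Suppose $E-\phi$ attains its minimum over $\mathcal Q$ at $v^*$, and that $\ell=\ell^*+\nabla\phi(v^*)$ has $\ell_\xi>3\kappa$. Then $\ell\in\mathcal A$.*

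To prove this, put $\psi(v)=\phi(v)-\frac\kappa2\big(\sqrt{1+\|v-v^*\|_2^2}-1\big)$. Let $v_n$ minimize $E_n-\psi$ over $\{v\in\mathcal Q:|v|\le R_n/r_n\}$. The added term grows linearly, so the $v_n$ are bounded. They converge to $v^*$, the unique minimizer of $E-\psi$.

At $\zeta=\zeta_n+r_nv_n$, minimality gives $A_q(\zeta)\ge(\ell^*_\xi-3\kappa/2)q\ge3\kappa q/2$ for $q\le R_n/2$. Together with (6), this shows that $\zeta$ is good. Minimality also gives the local support inequality for $\ell^*+\nabla\psi(v_n)$. These forms are thus admissible for large $n$, and they converge to $\ell$. This proves the claim.

From now on, we write $E$ as a function of $(\xi,y)$.

**Small values persist.** We show that for each $h>0$ there is $\delta>0$ such that $E(\xi_0,y_0)<\delta$ implies $E(\xi_1,y_0)<h$ for all $\xi_1>\xi_0$.

Suppose $E(\xi_1,y_0)\ge h$. Then $E\ge h/2$ on a square of half-side $c=c(h)\le1$ around $(\xi_1,y_0)$. Take $\phi=2\delta f(\xi)g(y)$, with smooth $f,g$ taking values in $[0,1]$, as follows.

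* The function $g$ is supported in $[y_0-c,y_0+c]$, and $g(y_0)=1$.
* The function $f$ is supported in $[\xi_0-1,\xi_1+c]$, with $f(\xi_0)\ge1/2$ and $f'>0$ on $(\xi_0-1,\xi_1]$.

Their derivatives can be bounded in terms of $c$ alone. Choose $\delta<h/4$, depending only on $h$, so that the derivative bounds of the claim hold.

If $E(\xi_0,y_0)<\delta$, the minimum of $E-\phi$ is negative. It is attained at a point outside the square where $\phi>0$. At that point $\partial_\xi\phi>0$, so the claim contradicts the maximality of $\ell^*_\xi$.

Two consequences follow. First, $E(\xi,0)=0$ for all $\xi\ge0$. Second, for fixed $y$, if $\liminf_{\xi\to\infty}E(\xi,y)=0$, then $E(\xi,y)\to0$.

**Small values spread.** We show that $\liminf_{\xi\to\infty}E(\xi,y_0)=0$ for each $y_0>0$.

Otherwise there are $h>0$, $0<c<y_0$ and $\xi_0>y_0+c+1$ such that $E\ge h$ on the strip $\xi\ge\xi_0$, $|y-y_0|\le c$. Take $\phi=\delta f(\xi)g(y)$, with smooth $f,g$ taking values in $[0,1]$, as follows.

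* The function $g$ is supported in $[-1,y_0+c]$, and $g'>0$ on $(-1,y_0]$.
* The function $f$ is supported in $[\xi_0,\xi_0+R]$, with $\max f=1$ and $f'=O(1/R)$.

Fix $\delta<h$ small enough for the claim, independently of $R\ge1$.

Since $E(\xi,0)=0$, the minimum of $E-\phi$ is at most $-\delta g(0)$. A minimizer therefore lies outside the strip and satisfies $fg\ge g(0)$. So it has $0\le y\le y_0$ and $f\ge g(0)$. At that point, $\partial_y\phi$ is bounded below by a positive constant independent of $R$, while $\partial_\xi\phi=O(1/R)$. Letting $R\to\infty$ in the claim gives a form in $\mathcal A$ with the same $\ell_\xi$ as $\ell^*$ and a larger $\ell_y$. This is a contradiction.

**Conclusion.** We now know that $E(\xi,y)\to0$ as $\xi\to\infty$ for $y=0,1,2$. Choose $v=(\xi,1)$ with $\xi$ so large that $E<\kappa/20$ at $v$, $v+e_1$ and $v+e_2$. Put $\zeta=\zeta_n+r_nv$ and $T=r_n$, with $n$ large. Then
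$$\Delta_T(\zeta)/T=E_n(v+e_1)+E_n(v+e_2)-E_n(v)-E_n(v+e_1+e_2)\le\kappa/8 .$$
For $q\le R_n/2$, we have
$$A_q(\zeta)\ge\ell^*_\xi q-o(1)(q+T)-T\,E_n(v)\ge\kappa q-\kappa T/8 .$$
The remaining parts of (5) follow from (6). ∎

### A.2 Proof of Lemma 6

Assume $C\ge1$. Let $\nu_\lambda$ be the projection of $e^{\mathrm i\lambda z}\nu$ onto the variable $x$. Let $\pi_\lambda$ be the projection of $e^{-\mathrm i\lambda b}\pi$ onto the variable $a$. The inner double integral in the lemma equals $\int\hat\pi_\lambda(\lambda x)\,d\nu_\lambda(x)$.

Let $k(x)=\Lambda^{d-1}k_0(\Lambda x)$, where $k_0$ is a fixed even Schwartz function. Choose $k_0$ so that $\hat k$ equals 1 on $\|\xi\|_\infty\le2C\Lambda$ and is supported in $\|\xi\|_\infty\le4C\Lambda$. Convolution with $k$ does not change the function $x\mapsto\hat\pi_\lambda(\lambda x)$, so the integral equals
$$\int\hat\pi_\lambda(\lambda x)\,(\nu_\lambda*k)(x)\,dx .$$

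The region $\|x\|_\infty>2C$ contributes $O(\Lambda^{-2d}\|\nu\|\|\pi\|)$. Even after integration in $\lambda$, this is within the claimed bound, because $\|\nu\|=O(\Lambda^dM_1)$ and $\|\pi\|=O(\Lambda^dM_2)$.

By Cauchy–Schwarz and Plancherel's theorem, the rest is at most
$$O\big(\Lambda^{-(d-1)/2}\big)\Big(\int_{|\xi|=O(\Lambda)}|\hat\pi_\lambda|^2\Big)^{1/2}\Big(\int_{|\xi|=O(\Lambda)}|\hat\nu_\lambda|^2\Big)^{1/2}.$$
Integrate in $\lambda$ and apply Cauchy–Schwarz again. The two integrals become integrals of $|\hat\pi|^2$ and $|\hat\nu|^2$ over balls of radius $O(\Lambda)$ in $\mathbb R^d$. Majorizing these balls by a Gaussian bounds them by $O(\Lambda^d\|\pi\|M_2)$ and $O(\Lambda^d\|\nu\|M_1)$. Since $d-(d-1)/2=s$, the lemma follows. ∎
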